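\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dW}{d_{\mathrm W}}

\title{Normal approximation for subcritical long-range Ising models\\ by deleting one edge at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu, Shao, Xie and Xu on the total spin of a subcritical zero-field Ising ferromagnet with summable interactions. If $\chi$ is the susceptibility, $W_\Lambda$ is the standardized total spin of a nonempty finite set $\Lambda\subset\Z^d$, and $G\sim\mathcal N(0,1)$, we show that
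\[
\dK(W_\Lambda,G)\le 2\chi^{9/2}|\Lambda|^{-1/2},\qquad
\dW(W_\Lambda,G)\le 4\chi^{4}|\Lambda|^{-1/2},
\]
where $\dK$ and $\dW$ are the Kolmogorov and $1$-Wasserstein distances. The bounds hold with free boundary conditions and in infinite volume. The proof estimates the error in Stein's identity by induction on the number of edges. About the Ising model it quotes only the Griffiths and FKG inequalities. The same induction recovers the results of these authors for periodized interactions and for the nearest-neighbor antiferromagnet.
\end{abstract}

\section{Introduction}

\citet{LSXX} recently proved that the total spin of a zero-field Ising ferromagnet on $\Z^d$ satisfies the central limit theorem at the classical rate, for every summable interaction and every subcritical inverse temperature. Their proof rests on exponential tails for random-cluster volumes. The purpose of this paper is to derive their theorems directly from the finiteness of the susceptibility, working only with spins.

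\subsection{Model and notation}

Fix $d\ge1$ and a function $J:\Z^d\to[0,\infty)$ with
\begin{equation}\label{eq:J}
J(0)=0,\qquad J(x)=J(-x),\qquad \sum_{x\in\Z^d}J(x)<\infty .
\end{equation}
The free-boundary Gibbs measure on a finite set $\Lambda\subset\Z^d$ at inverse temperature $\beta\ge0$ is
\begin{equation}\label{eq:gibbs}
\mu^{\mathrm f}_{\Lambda,\beta}(\sigma)\propto
\exp\Big\{\beta\sum_{\{x,y\}\subset\Lambda}J(x-y)\sigma_x\sigma_y\Big\},
\qquad\sigma\in\{-1,+1\}^\Lambda,
\end{equation}
with one term for each unordered pair of distinct sites. Put $B_R=[-R,R]^d\cap\Z^d$. As $R\to\infty$, the finite-dimensional marginals of $\mu^{\mathrm f}_{B_R,\beta}$ converge to those of the infinite-volume measure $\mu^\infty_\beta$. Set
\[
\chi_J(\beta)=\sum_{x\in\Z^d}\mathbb E_{\mu^\infty_\beta}[\sigma_0\sigma_x],
\qquad
\beta_{\mathrm c}(J)=\sup\{\beta\ge0:\chi_J(\beta)<\infty\}.
\]
The susceptibility $\chi_J$ is nondecreasing by the Griffiths inequalities, so it is finite on $[0,\beta_{\mathrm c}(J))$.

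For nonempty $\Lambda$, let $S_\Lambda=\sum_{x\in\Lambda}\sigma_x$ and $W_\Lambda=S_\Lambda/\sqrt{\Var(S_\Lambda)}$, where the variance refers to the measure in use. All our measures are invariant under $\sigma\mapsto-\sigma$, so every spin has mean zero. Throughout, $G$ is standard normal. The distances $\dK(W,G)$ and $\dW(W,G)$ are the suprema of $|\mathbb Eh(W)-\mathbb Eh(G)|$ over the indicators $h=\mathbf 1_{(-\infty,z]}$ and over the $1$-Lipschitz functions $h$, respectively.

\subsection{Previous results}

\citet{Newman} showed that the FKG inequality and finite susceptibility imply the central limit theorem for $W_{B_R}$ under $\mu^\infty_\beta$. His theorem gives no rate.

\paragraph{Berry--Esseen bounds.}
For associated fields with exponentially decaying covariances, \citet{Bulinskii} obtained the rate $|\Lambda|^{-1/2}$ up to a factor $\log^d|\Lambda|$. \citet{LSXX} obtained $|\Lambda|^{-1/2}$ for all $J$ as in \eqref{eq:J} and all $0\le\beta<\beta_{\mathrm c}(J)$, and showed that this order is optimal. They apply the classical Berry--Esseen theorem conditionally on the clusters of the Edwards--Sokal coupling, and control the conditional variance by the Lebowitz inequality. The cluster moments they need come from a theorem of \citet{Hutchcroft}, which is proved with decision-tree inequalities. On the torus they add a finite-volume version of that theorem and a random-current comparison between a graph and its cover.

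For the nearest-neighbor ferromagnet, \citet{GaroniPerez} proved the optimal rate under arbitrary boundary conditions, which we do not consider. They combine Stein's method with relaxation estimates for the heat-bath dynamics, drawing on the log-Sobolev inequality of \citet{BD}.

\paragraph{1-Wasserstein bounds.}
\citet{GW} developed Stein's method for associated variables. For boxes in the nearest-neighbor model they reached the rate $|\Lambda|^{-1/(2d+2)}$. The rate $|\Lambda|^{-1/2}$ under \eqref{eq:J} is again due to \citet{LSXX}, who also survey the bounds available at small $\beta$ or under stronger decay of $J$.

\subsection{Our contributions}

We reprove the five main theorems of \citet{LSXX} under the same hypotheses. For the free-boundary and infinite-volume ferromagnets, the constants become explicit powers of the susceptibility, and the bounds hold on any finite graph.

The idea is as follows. Stein's method asks us to compare $\mathbb E[\sigma_xf(S_\Lambda)]$ with $\mathbb E[\sigma_xS_\Lambda]\,\mathbb E[f'(S_\Lambda)]$. If no edge meets $x$, then $\sigma_x$ is an independent sign and the comparison is immediate. Otherwise we delete an edge at $x$. Under this deletion, the difference of the two quantities obeys the same linear recursion as the two-point function, up to one covariance that FKG controls. By induction, the difference is bounded by a sum of two-point functions. No cluster representation, tail estimate, four-point inequality, dynamics or normal approximation theorem for independent sums is used.

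Several ingredients are classical. The recursion \eqref{eq:step} is a single step of the walk expansions of \citet{Fisher} and \citet{Aizenman}. Its iterate is an analogue of the integration by parts formula of \citet{BFS}. The covariance bound \eqref{eq:newman} is an instance of a lemma of \citet{Newman}, and bounds of this kind were combined with Stein's method by \citet{GW}. The computation at an isolated vertex is the zero-bias identity for a symmetric sign \citep{GR}. Our torus estimate is a variant of the Simon--Lieb inequality \citep{Simon,Lieb}; see also \citet{DCT}. From \citet{LSXX} we keep the passage to infinite volume with $\Lambda$ fixed and, for the antiferromagnet, the sign change and the variance bound. Smoothing by conditioning on a sublattice goes back to \citet{DT}. What we add is the induction for Stein's identity (Lemmas~\ref{lem:comparison} and~\ref{lem:stein}) and its use, through Lemma~\ref{lem:influence}, for discontinuous test functions.

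Section~\ref{sec:main} states the theorems. Section~\ref{sec:finite} proves the bounds on a finite graph, and Section~\ref{sec:proofs} applies them to each model. The proof of the main result, Theorem~\ref{thm:free}, consists of Section~\ref{sec:finite} and the few lines of Section~\ref{sec:free}.

\section{Main results}\label{sec:main}

The theorems are numbered as in \citet{LSXX}. In the first three, $J$ is any interaction satisfying \eqref{eq:J}.

\subsection{Long-range model with free boundary conditions}

\begin{theorem}\label{thm:free}
Let $0\le\beta<\beta_{\mathrm c}(J)$, and let $\Lambda\subset\Z^d$ be finite and nonempty. Under $\mu^{\mathrm f}_{\Lambda,\beta}$,
\begin{equation}\label{eq:main}
\dK(W_\Lambda,G)\le 2\chi_J(\beta)^{9/2}|\Lambda|^{-1/2},\qquad
\dW(W_\Lambda,G)\le 4\chi_J(\beta)^{4}|\Lambda|^{-1/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:infinite}
For the same $\beta$ and $\Lambda$, the bounds \eqref{eq:main} hold under $\mu^\infty_\beta$.
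\end{theorem}

\subsection{Periodized models on tori}

For $L\ge1$, define $\mu^{\mathrm{per}}_{L,\beta}$ by \eqref{eq:gibbs}, with $\Lambda$ replaced by $(\Z/L\Z)^d$ and $J$ replaced by $J_L(x)=\sum_{k\in\Z^d}J(x+Lk)$. Let $W_L$ be the standardized sum of all spins under this measure.

\begin{theorem}\label{thm:torus}
If $0\le\beta<\beta_{\mathrm c}(J)$, there is a finite $C=C(\beta,J)$ such that
\[
\dK(W_L,G)\le CL^{-d/2},\qquad \dW(W_L,G)\le CL^{-d/2}\qquad\text{for all }L\ge1.
\]
\end{theorem}

\subsection{Nearest-neighbor models of either sign}

Take $J=J_{\mathrm{nn}}$, the indicator of $\{\|x\|_1=1\}$, and allow $\beta$ to be negative in \eqref{eq:gibbs}.

\begin{theorem}\label{thm:nn}
If $|\beta|<\beta_{\mathrm c}(J_{\mathrm{nn}})$, there is a finite $C=C(\beta,d)$ with the following property. For every nonempty finite $\Lambda\subset\Z^d$, under $\mu^{\mathrm f}_{\Lambda,\beta}$, we have $\Var(S_\Lambda)>0$ and
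\[
\dK(W_\Lambda,G)\le C|\Lambda|^{-1/2},\qquad \dW(W_\Lambda,G)\le C|\Lambda|^{-1/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:nn-infinite}
Theorem~\ref{thm:nn} remains true with $\mu^\infty_\beta$ in place of $\mu^{\mathrm f}_{\Lambda,\beta}$.
\end{theorem}

\section{Finite-graph normal approximation}\label{sec:finite}

\subsection{Finite-graph Ising model and edge deletion}\label{sec:deletion}

Let $(V,E)$ be a finite graph without loops, with couplings $K_e\in[0,\infty)$. In this subsection parallel edges are allowed. Put $t_e=\tanh K_e$. For $F\subseteq E$, let $\av{\cdot}_F$ and $\Cov_F$ denote expectation and covariance under the probability measure on $\{-1,+1\}^V$ proportional to
\[
\prod_{e=\{x,u\}\in F}e^{K_e\sigma_x\sigma_u},
\qquad\text{or equivalently to}\qquad
\prod_{e=\{x,u\}\in F}(1+t_e\sigma_x\sigma_u).
\]
Write
\[
\tau_F(x,y)=\av{\sigma_x\sigma_y}_F,\qquad \rho_F(x)=\sum_{e\in F:\,e\ni x}t_e .
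\]
Call $x$ \emph{isolated in $F$} if no edge of $F$ meets it. In that case $\sigma_x$ is a symmetric sign independent of the other spins.

We quote two correlation inequalities.
\begin{itemize}
\item \citet{Griffiths}: $\tau_F(x,y)$ is nonnegative and nondecreasing in each coupling. In particular, it is nondecreasing in $F$.
\item FKG \citep{FKG}: $\Cov_F(Y,Z)\ge0$ if $Y$ and $Z$ are increasing, that is, nondecreasing in each spin.
\end{itemize}
Write $Y\preceq\widetilde Y$ if both $\widetilde Y+Y$ and $\widetilde Y-Y$ are increasing. If also $Z\preceq\widetilde Z$, then FKG gives
\[
2\Cov_F(\widetilde Y,\widetilde Z)\pm2\Cov_F(Y,Z)
=\Cov_F(\widetilde Y+Y,\widetilde Z\pm Z)+\Cov_F(\widetilde Y-Y,\widetilde Z\mp Z)\ge0 .
\]
Since $\sigma_x\sigma_u\preceq\sigma_x+\sigma_u$, it follows that
\begin{equation}\label{eq:newman}
|\Cov_F(Y,\sigma_x\sigma_u)|\le\av{\sigma_x\widetilde Y}_F+\av{\sigma_u\widetilde Y}_F
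\qquad\text{whenever }Y\preceq\widetilde Y .
\end{equation}

Now let $e=\{x,u\}\in F$, write $F-e$ for $F\setminus\{e\}$, and set
\[
p_{F,e}=\frac1{1+t_e\tau_{F-e}(x,u)}\in(0,1].
\]
By definition, $\av{Y}_F=p_{F,e}\av{(1+t_e\sigma_x\sigma_u)Y}_{F-e}$ for every function $Y$ of the spins. As $\sigma_x^2=1$, this yields
\begin{align}
\av{\sigma_xY}_F&=p_{F,e}\big(\av{\sigma_xY}_{F-e}+t_e\av{\sigma_uY}_{F-e}\big),\label{eq:step}\\
\av{Y}_F-\av{Y}_{F-e}&=p_{F,e}\,t_e\Cov_{F-e}(Y,\sigma_x\sigma_u).\label{eq:shift}
\end{align}
The coefficients in \eqref{eq:step} do not depend on $Y$. This lets us compare any approximate solution of the recursion with the two-point function.

\begin{lemma}[Comparison with the two-point function]\label{lem:comparison}
Let $\alpha:V\to[0,\infty)$ and $\gamma\ge0$. Suppose that real numbers $D_F(x)$, indexed by $F\subseteq E$ and $x\in V$, satisfy
\begin{align*}
D_F(x)&\le\alpha(x)&&\text{if $x$ is isolated in $F$},\\
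D_F(x)&\le p_{F,e}\big(D_{F-e}(x)+t_eD_{F-e}(u)\big)+\gamma t_e&&\text{if }e=\{x,u\}\in F .
\end{align*}
Then, for all $F$ and $x$,
\[
D_F(x)\le\sum_{y\in V}\tau_F(x,y)\big(\alpha(y)+\gamma\rho_F(y)\big).
\]
\end{lemma}

\begin{proof}
We use induction on $|F|$. If $x$ is isolated in $F$, the right side equals $\alpha(x)$; this covers $F=\varnothing$. Otherwise pick $e=\{x,u\}\in F$. The induction hypothesis at $x$ and at $u$, followed by \eqref{eq:step} with $Y=\sigma_y$, gives
\[
D_F(x)\le\sum_{y\in V}\tau_F(x,y)\big(\alpha(y)+\gamma\rho_{F-e}(y)\big)+\gamma t_e .
\]
The last term is absorbed by the summand $y=x$, because $\tau_F(x,x)=1$ and $\rho_{F-e}(x)+t_e=\rho_F(x)$. In the other summands use $\rho_{F-e}\le\rho_F$.
\end{proof}

\subsection{Weighted spin sums and Stein's equation}\label{sec:stein}

For the rest of Section~\ref{sec:finite} the graph is simple, and $\chi\ge1$ is a number with
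\begin{equation}\label{eq:chi}
\sum_{y\in V}\tau_E(x,y)\le\chi\qquad\text{for all }x\in V .
\end{equation}
By the Griffiths inequalities, \eqref{eq:chi} holds with any $F\subseteq E$ in place of $E$. They also give $t_e=\tau_{\{e\}}(x,u)\le\tau_E(x,u)$ for $e=\{x,u\}$, so
\begin{equation}\label{eq:rho}
\rho_E(x)\le\chi-1 .
\end{equation}
Fix weights $a\in\{-1,0,1\}^V$ with nonempty support $\Lambda$, and put
\[
n=|\Lambda|,\qquad S=\sum_{x\in\Lambda}\sigma_x,\qquad T=\sum_{x\in\Lambda}a_x\sigma_x,\qquad s=\av{T^2}_E^{1/2}>0 .
\]
Negative weights are needed only for the antiferromagnet. In the main case $a=\mathbf 1_\Lambda$, we have $T=S$, and $s^2\ge n$ because $\tau_E\ge0$.

Let $h$ be an indicator $\mathbf 1_{(-\infty,z]}$ or a $1$-Lipschitz function. Let $f$ be the bounded, absolutely continuous solution of the equation of \citet{Stein},
\begin{equation}\label{eq:stein}
f'(w)-wf(w)=h(w)-\mathbb Eh(G).
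\end{equation}
At a jump of $h$, we define $f'$ by this equation. We use two standard facts \citep[Lemmas~2.3 and~2.4]{CGS}. If $h$ is an indicator, then $wf(w)$ is nondecreasing and has oscillation at most $1$. If $h$ is $1$-Lipschitz, then $f'$ is $2$-Lipschitz. Hence $\psi(r):=f'(r/s)$ satisfies
\begin{equation}\label{eq:g}
|\psi(r')-\psi(r)|\le g(r')-g(r)\qquad(r\le r')
\end{equation}
for a nondecreasing function $g$, where
\[
|g|\le1\quad\text{if $h$ is an indicator},\qquad g(r)=2r/s\quad\text{if $h$ is $1$-Lipschitz}.
\]
In the first case, take $g(sw)=wf(w)-h(w)$ plus a suitable constant.

\begin{lemma}[Approximate integration by parts]\label{lem:stein}
Let $\eta\ge0$. Suppose that, for every $F\subseteq E$,
\begin{enumerate}
\item[\textup{(i)}] $|\Cov_F(\psi(T),\sigma_x\sigma_u)|\le\eta$ for all $x,u\in V$;
\item[\textup{(ii)}] $a_x\av{\sigma_xg(T)}_F\le\eta$ for all $x$ isolated in $F$.
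\end{enumerate}
Then $|\av{h(T/s)}_E-\mathbb Eh(G)|\le\chi^3\eta\,n/s^2$.
\end{lemma}

\begin{proof}
Define
\[
\delta_F(x)=\av{\sigma_x\,sf(T/s)}_F-\av{\sigma_xT}_F\av{\psi(T)}_F .
\]
We verify that $D_F(x)=|\delta_F(x)|$ satisfies the hypotheses of Lemma~\ref{lem:comparison} with $\alpha\equiv\eta$ and $\gamma=\chi\eta$.

Let $x$ be isolated in $F$. If $a_x=0$, then $\delta_F(x)=0$. Otherwise $a_x\sigma_x$ is a symmetric sign independent of $T_0=T-a_x\sigma_x$. Averaging over this sign gives
\[
a_x\delta_F(x)=\frac12\int_{-1}^1\Big\langle\psi(T_0+r)-\frac{\psi(T_0+1)+\psi(T_0-1)}2\Big\rangle_F\,dr .
\]
By \eqref{eq:g} and (ii),
\begin{equation}\label{eq:isolated}
|\delta_F(x)|\le\tfrac12\av{g(T_0+1)-g(T_0-1)}_F=a_x\av{\sigma_xg(T)}_F\le\eta .
\end{equation}

Next let $e=\{x,u\}\in F$. Applying \eqref{eq:step} to $Y=sf(T/s)-T\av{\psi(T)}_{F-e}$ gives
\[
\delta_F(x)=p_{F,e}\big(\delta_{F-e}(x)+t_e\delta_{F-e}(u)\big)
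-\av{\sigma_xT}_F\big(\av{\psi(T)}_F-\av{\psi(T)}_{F-e}\big).
\]
Here $|\av{\sigma_xT}_F|\le\chi$, and the last bracket is at most $t_e\eta$ in absolute value by \eqref{eq:shift} and (i).

Lemma~\ref{lem:comparison}, \eqref{eq:chi} and \eqref{eq:rho} now give
\[
|\delta_E(x)|\le\chi\big(\eta+\chi\eta(\chi-1)\big)\le\chi^3\eta .
\]
Finally, \eqref{eq:stein} shows that $\sum_{x\in\Lambda}a_x\delta_E(x)=-s^2\big(\av{h(T/s)}_E-\mathbb Eh(G)\big)$.
\end{proof}

\subsection{Kolmogorov bounds}

For indicator test functions, we need each spin to have covariance $O(n^{-1/2})$ with $g(S)$. On average over $\Lambda$, this is the Cauchy--Schwarz inequality. An isolated spin has at most the average covariance, and Lemma~\ref{lem:comparison} extends the bound to every spin.

\begin{lemma}[Influence of one spin]\label{lem:influence}
If $g:\mathbb R\to[-1,1]$ is nondecreasing, then $\av{\sigma_xg(S)}_F\le\chi^{3/2}n^{-1/2}$ for all $F\subseteq E$ and $x\in V$.
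\end{lemma}

\begin{proof}
Put $D_F(x)=\av{\sigma_xg(S)}_F$, and first let $x$ be isolated in $F$. If $x\notin\Lambda$, then $D_F(x)=0$. If $x\in\Lambda$, take $y\in\Lambda\setminus\{x\}$ and set $S_0=S-\sigma_x-\sigma_y$. Since $S=S_0$ whenever $\sigma_x\ne\sigma_y$,
\[
D_F(y)-D_F(x)=\av{(\sigma_y-\sigma_x)g(S_0)}_F=\av{\sigma_yg(S_0)}_F\ge0 .
\]
The last two steps use the independence of $\sigma_x$ and the FKG inequality. Averaging over $y\in\Lambda$, we obtain
\[
D_F(x)\le\frac{\av{Sg(S)}_F}{n}\le\frac{\av{S^2}_F^{1/2}}{n}\le\sqrt{\chi/n}.
\]
In view of \eqref{eq:step}, Lemma~\ref{lem:comparison} applies with $\alpha\equiv\sqrt{\chi/n}$ and $\gamma=0$, and gives the claim.
\end{proof}

\begin{proposition}[Finite-graph Berry--Esseen bound]\label{prop:K}
If $a=\mathbf 1_\Lambda$, then $\dK(S/s,G)\le2\chi^{9/2}n^{-1/2}$ under $\av{\cdot}_E$.
\end{proposition}

\begin{proof}
Let $h$ be an indicator. By \eqref{eq:g}, $\psi(S)\preceq g(S)$. Thus \eqref{eq:newman} and Lemma~\ref{lem:influence} give both hypotheses of Lemma~\ref{lem:stein} with $\eta=2\chi^{3/2}n^{-1/2}$. The bound follows since $s^2\ge n$.
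\end{proof}

\subsection{Wasserstein bounds}

\begin{proposition}[Finite-graph Wasserstein bound]\label{prop:W}
Under $\av{\cdot}_E$, we have $\dW(T/s,G)\le4\chi^4n/s^3$. If $a=\mathbf 1_\Lambda$, this is at most $4\chi^4n^{-1/2}$.
\end{proposition}

\begin{proof}
Let $h$ be $1$-Lipschitz. Then $\psi$ is $(2/s)$-Lipschitz, so $\psi(T)\preceq2S/s$. By \eqref{eq:newman}, hypothesis (i) of Lemma~\ref{lem:stein} holds with $\eta=4\chi/s$. So does (ii), whose left side equals $2a_x^2/s$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Free-boundary model}\label{sec:free}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
For finite $V\subset\Z^d$, the measure $\mu^{\mathrm f}_{V,\beta}$ is the Ising measure of the complete graph on $V$ with $K_{\{x,y\}}=\beta J(x-y)$. Given $x\in V$, translate $x$ to the origin, enlarge $V-x$ to $B_R$, and let $R\to\infty$. The Griffiths inequalities give
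\begin{equation}\label{eq:free-chi}
\sum_{y\in V}\mathbb E_{\mu^{\mathrm f}_{V,\beta}}[\sigma_x\sigma_y]\le\chi_J(\beta).
\end{equation}
By Propositions~\ref{prop:K} and~\ref{prop:W}, the bounds \eqref{eq:main} hold under $\mu^{\mathrm f}_{V,\beta}$ for every finite $V\supseteq\Lambda$. The theorem is the case $V=\Lambda$.
\end{proof}

\subsection{Periodized model}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $S$ be the total spin on the torus. By translation invariance, $\chi_L=\mathbb E_{\mu^{\mathrm{per}}_{L,\beta}}[\sigma_xS]$ does not depend on $x$. By Propositions~\ref{prop:K} and~\ref{prop:W}, it suffices to show that $\sup_L\chi_L<\infty$.

Identify the torus with $Q=\{1,\dots,L\}^d$. Join each pair of distinct sites $x,y\in Q$ by two parallel edges, with couplings
\[
\beta J(x-y)\qquad\text{and}\qquad\beta\sum_{k\ne0}J(x-y+Lk).
\]
Let $E_0$ and $E_1$ be the sets of edges of the first and second kind. Then $E_0$ gives $\mu^{\mathrm f}_{Q,\beta}$, and $E_0\cup E_1$ gives $\mu^{\mathrm{per}}_{L,\beta}$.

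We apply Lemma~\ref{lem:comparison} on the graph $(Q,E_0)$ to
\[
D_F(x)=\av{\sigma_xS}_{F\cup E_1}\ge0,\qquad F\subseteq E_0 .
\]
The Griffiths inequalities give $p_{F\cup E_1,e}\le p_{F,e}$, so \eqref{eq:step} yields the second hypothesis with $\gamma=0$. If $x$ is isolated in $F$, delete the edges of $E_1$ at $x$ one after another. By \eqref{eq:step} and the Griffiths inequalities, deleting $e$ lowers $\av{\sigma_xS}$ by at most $t_e\chi_L$. Once all of them are gone, $\av{\sigma_xS}=1$. So the first hypothesis holds with $\alpha=1+\chi_L\rho_{E_1}$, and
\[
\chi_L=D_{E_0}(x)\le\sum_{y\in Q}\tau_{E_0}(x,y)\big(1+\chi_L\rho_{E_1}(y)\big).
\]
Averaging over $x\in Q$ and using \eqref{eq:free-chi}, we get
\[
\chi_L\le\chi_J(\beta)(1+\varepsilon_L\chi_L),\qquad\text{where}\quad
\varepsilon_L=L^{-d}\sum_{y\in Q}\rho_{E_1}(y).
\]
Since $t_e\le K_e$, we have $\rho_{E_1}(y)\le\beta\sum_{z:\,y+z\notin Q}J(z)$. Therefore
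\[
\varepsilon_L\le\beta\sum_{z\in\Z^d}J(z)\min\{1,\|z\|_1/L\}\xrightarrow[L\to\infty]{}0
\]
by dominated convergence. Each $\chi_L$ is finite, and $\chi_L\le2\chi_J(\beta)$ as soon as $\varepsilon_L\chi_J(\beta)\le1/2$. Hence $\sup_L\chi_L<\infty$.
\end{proof}

\subsection{Infinite-volume ferromagnetic model}\label{sec:infinite}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Fix $\Lambda$. Section~\ref{sec:free} proves \eqref{eq:main} under $\mu^{\mathrm f}_{B_R,\beta}$ for all large $R$. The variable $S_\Lambda$ takes finitely many values, and their probabilities converge to those under $\mu^\infty_\beta$. So the variances converge, and the limit is positive because they are at least $|\Lambda|$. Consequently $\mathbb Eh(W_\Lambda)$ converges to its value under $\mu^\infty_\beta$ for every Lipschitz $h$, and for $h=\mathbf 1_{(-\infty,z]}$ with $z$ outside a finite set. The bounds pass to the limit for these $h$. Right continuity covers the remaining values of $z$.
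\end{proof}

\subsection{Classical nearest-neighbor model}

\begin{proof}[Proof of Theorems~\ref{thm:nn} and~\ref{thm:nn-infinite}]
Theorems~\ref{thm:free} and~\ref{thm:infinite} cover $\beta\ge0$, so let $\beta=-b<0$. We prove the bounds under $\mu^{\mathrm f}_{V,\beta}$, uniformly over finite $V\supseteq\Lambda$.

Multiplying each $\sigma_x$ by $(-1)^{x_1+\dots+x_d}$ turns $\mu^{\mathrm f}_{V,\beta}$ into $\mu^{\mathrm f}_{V,b}$; in particular, the limit $\mu^\infty_\beta$ exists. The same map turns $S_\Lambda$ into the sum $T$ with weights $a_x=(-1)^{x_1+\dots+x_d}\mathbf 1_\Lambda(x)$. We are thus in the setting of Section~\ref{sec:stein}, with $E$ the nearest-neighbor edges of $V$, $K_e=b$ and $\chi=\chi_{J_{\mathrm{nn}}}(b)$.

\emph{Variance and Wasserstein bound.}
Split $\Lambda$ by the parity of $x_1+\dots+x_d$, and let $I$ be a class with $|I|\ge n/2$. No edge joins two sites of $I$. So, for any $F\subseteq E$ and $I_0\subseteq I$, the spins in $I_0$ are independent under $\av{\cdot}_F$ given all the others. Each feels a field of size at most $2db$, and therefore has conditional variance at least $\kappa=\cosh^{-2}(2db)$. It follows that
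\begin{equation}\label{eq:variance}
s^2\ge\kappa n/2 ,
\end{equation}
and Proposition~\ref{prop:W} gives the Wasserstein bound.

\emph{Kolmogorov bound.}
Since $\dK\le1$, we may assume $n\ge8$. Let $h$ be an indicator, so that $|g|\le1$. To check the hypotheses of Lemma~\ref{lem:stein}, fix $F\subseteq E$ and $x,u\in V$. Put $I_0=I\setminus\{x,u\}$, so that $|I_0|\ge n/4$, and let $\mathcal G$ be generated by the spins outside $I_0$.

A random sign $\xi$ with variance at least $\kappa$ satisfies
\[
|\mathbb Ee^{i\theta\xi}|^2=1-\Var(\xi)\sin^2\theta\le e^{-4\kappa\theta^2/\pi^2}\qquad(|\theta|\le\pi/2).
\]
As $T$ takes values in $n+2\Z$, Fourier inversion bounds every atom of its conditional law given $\mathcal G$ by
\[
\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-2\kappa|I_0|\theta^2/\pi^2}\,d\theta\le\sqrt{\frac{2\pi}{\kappa n}} .
\]
Let $\ell=4d+2$. By telescoping, $\sum_{k\in\Z}\big(g(k+\ell)-g(k-\ell)\big)\le4\ell$. Hence
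\begin{equation}\label{eq:smooth}
\av{g(T+\ell)-g(T-\ell)\mid\mathcal G}_F\le\lambda:=4\ell\sqrt{\frac{2\pi}{\kappa n}} .
\end{equation}
If $x\in\Lambda$ is isolated in $F$, then \eqref{eq:smooth} and the equality in \eqref{eq:isolated} give $a_x\av{\sigma_xg(T)}_F\le\lambda$. For $x\notin\Lambda$ this bound is trivial.

Now set $Y=\av{\psi(T)\mid\mathcal G}_F$. Flipping one spin outside $I_0$ changes the conditional laws of at most $2d$ spins in $I_0$. Couple the two conditional product laws so that the other spins of $I_0$ agree. The two resulting values of $T$ differ by at most $\ell$. By \eqref{eq:g} and \eqref{eq:smooth}, the flip changes $Y$ by at most $\lambda$. Thus $Y\preceq\frac\lambda2\sum_{y\in V}\sigma_y$. Since $\sigma_x\sigma_u$ is $\mathcal G$-measurable, \eqref{eq:newman} gives
\[
|\Cov_F(\psi(T),\sigma_x\sigma_u)|=|\Cov_F(Y,\sigma_x\sigma_u)|\le\chi\lambda .
\]
Lemma~\ref{lem:stein} therefore applies with $\eta=\chi\lambda$. Together with \eqref{eq:variance}, it yields
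\[
\dK(T/s,G)\le2\chi^4\lambda/\kappa=C(\beta,d)\,n^{-1/2}.
\]

Taking $V=\Lambda$ proves Theorem~\ref{thm:nn}. For Theorem~\ref{thm:nn-infinite}, take $V=B_R$ and pass to the limit as in Section~\ref{sec:infinite}, with \eqref{eq:variance} as the lower bound on the variance.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aizenman(1982)]{Aizenman}
Aizenman, M. (1982). Geometric analysis of $\varphi^4$ fields and Ising models. Parts I and II. \emph{Comm. Math. Phys.} 86, 1--48.

\bibitem[Bauerschmidt and Dagallier(2024)]{BD}
Bauerschmidt, R. and Dagallier, B. (2024). Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.} 77, 2568--2576.

\bibitem[Brydges et~al.(1982)]{BFS}
Brydges, D., Fr\"ohlich, J. and Spencer, T. (1982). The random walk representation of classical spin systems and correlation inequalities. \emph{Comm. Math. Phys.} 83, 123--150.

\bibitem[Bulinskii(1995)]{Bulinskii}
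Bulinskii, A.~V. (1995). Rate of convergence in the central limit theorem for fields of associated random variables. \emph{Theory Probab. Appl.} 40, 136--144.

\bibitem[Chen et~al.(2011)]{CGS}
Chen, L.~H.~Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.

\bibitem[Dobrushin and Tirozzi(1977)]{DT}
Dobrushin, R.~L. and Tirozzi, B. (1977). The central limit theorem and the problem of equivalence of ensembles. \emph{Comm. Math. Phys.} 54, 173--192.

\bibitem[Duminil-Copin and Tassion(2016)]{DCT}
Duminil-Copin, H. and Tassion, V. (2016). A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.} 343, 725--745.

\bibitem[Fisher(1967)]{Fisher}
Fisher, M.~E. (1967). Critical temperatures of anisotropic Ising lattices. II. General upper bounds. \emph{Phys. Rev.} 162, 480--485.

\bibitem[Fortuin et~al.(1971)]{FKG}
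Fortuin, C.~M., Kasteleyn, P.~W. and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} 22, 89--103.

\bibitem[Garoni and Perez(2026)]{GaroniPerez}
Garoni, T.~M. and Perez, A. (2026). Berry--Esseen bounds for high-temperature Ising models. arXiv:2610.25746.

\bibitem[Goldstein and Reinert(1997)]{GR}
Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} 7, 935--952.

\bibitem[Goldstein and Wiroonsri(2018)]{GW}
Goldstein, L. and Wiroonsri, N. (2018). Stein's method for positively associated random variables with applications to the Ising and voter models, bond percolation, and contact process. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54, 385--421.

\bibitem[Griffiths(1967)]{Griffiths}
Griffiths, R.~B. (1967). Correlations in Ising ferromagnets. I. \emph{J. Math. Phys.} 8, 478--483.

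\bibitem[Hutchcroft(2020)]{Hutchcroft}
Hutchcroft, T. (2020). New critical exponent inequalities for percolation and the random cluster model. \emph{Probab. Math. Phys.} 1, 147--165.

\bibitem[Lieb(1980)]{Lieb}
Lieb, E.~H. (1980). A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.} 77, 127--135.

\bibitem[Liu et~al.(2026)]{LSXX}
Liu, S.-H., Shao, Q.-M., Xie, Y. and Xu, J.-Y. (2026). Normal approximation for total magnetization in subcritical long-range Ising models. arXiv:2610.22835.

\bibitem[Newman(1980)]{Newman}
Newman, C.~M. (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74, 119--128.

\bibitem[Simon(1980)]{Simon}
Simon, B. (1980). Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.} 77, 111--126.

\bibitem[Stein(1972)]{Stein}
Stein, C. (1972). A bound for the error in the normal approximation to the distribution of a sum of dependent random variables. \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.} 2, 583--602.

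\end{thebibliography}

\end{document}
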